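# Flipping curves in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract**

In every positive characteristic, any homeomorphic image of projective space, or more generally of a Fano manifold of index at least two, is shown to be the exceptional locus of a small $K$-negative contraction of a terminal projective variety. In particular every unibranch rational curve is a terminal flipping curve, whereas in characteristic zero flipping curves are smooth. In characteristics two and three a cuspidal flipping curve occurs for a klt pair on a smooth 3-fold. In the other direction, $F$-purity at the generic point of a flipping curve forces it to be smooth. These results address a problem of Keel on the curves that generate extremal rays.

### Introduction and statement of results

Mori's program simplifies a variety by contracting curves on which the canonical class is negative. In characteristic zero the contracted loci are tightly constrained. If $f:X\to Z$ is such a contraction and $X$ is Kawamata log terminal (klt), then $R^if_*\mathcal O_X=0$ for $i>0$. When the fibres are at most one-dimensional, it follows that every integral fibral curve has $H^1(\mathcal O_C)=0$, and so is $\mathbb P^1$. The classification of 3-fold flips starts from this fact.

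In positive characteristic, contractions are usually constructed by Keel's semi-ampleness theorem [Ke99, 0.2], which cannot distinguish between universally homeomorphic varieties. Keel accordingly obtains rational curves that may be singular. He suggests in [Ke99, 5.5.4] that, under suitable assumptions on singularities, the birational extremal rays of a 3-fold should be generated by smooth rational curves. He singles out small contractions as the least understood case.

Our main result shows that, in high dimension, the loss of information in Keel's method is real, even for terminal varieties. We work over an algebraically closed field $k$ of characteristic $p>0$.

0.0 *Definition.* A *small contraction* is a projective birational map $f:X\to Z$ of normal varieties whose exceptional locus is nonempty and has codimension at least two. The exceptional locus is given its reduced structure. We call $f$ a *flipping contraction* for $(X,\Delta)$ if $-(K_X+\Delta)$ is $f$-ample and the relative Picard number is one.

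0.1 THEOREM. *Let $W$ be a smooth projective variety of positive dimension, with an ample line bundle $H$ such that $-(K_W+H)$ is ample. Let $W\to E$ be any finite universal homeomorphism onto a variety. Then there is a small contraction $f:X\to Z$ such that:*

(1) *$X$ is projective, $\mathbb Q$-factorial and terminal, and $K_X$ is big.*

(2) *$-K_X$ is $f$-ample, and $\rho(X/Z)=\rho(W)$.*

(3) *The exceptional locus of $f$ is isomorphic to $E$, and is contracted to a point.*

0.2 COROLLARY. *Let $C$ be a projective rational curve whose singularities are unibranch. There is a flipping contraction $f$ of a projective $\mathbb Q$-factorial terminal variety $X$ with exceptional locus $C$. Thus $C$ is the only curve in its extremal ray, and $R^1f_*\mathcal O_X$ has length at least $p_a(C)$.*

*For each $p$, the arithmetic genus of terminal flipping curves is unbounded in a fixed dimension, which can be taken to be at most $16p^2+5$.*

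*The case of 3-folds.* If a boundary is allowed, as it is in [Ke99], a singular curve occurs on a smooth 3-fold.

0.3 THEOREM. *Let $p=2$ or $3$. There are a smooth quasi-projective 3-fold $X$, a klt pair $(X,\Delta)$, and a flipping contraction for $(X,\Delta)$ whose exceptional locus is a cuspidal cubic.*

There is nevertheless a singularity assumption under which Keel's expectation holds for curve fibres. It works in every dimension and characteristic, and is imposed at only one point.

0.4 THEOREM. *Let $X$ be a normal quasi-projective variety and $\Delta$ an effective $\mathbb Q$-divisor with $K_X+\Delta$ $\mathbb Q$-Cartier. Let $C$ be a complete integral curve which is an irreducible component of a fibre of a morphism $f:X\to Z$. Assume $(K_X+\Delta)\cdot C<0$, and that $(X,\Delta)$ is sharply $F$-pure at the generic point of $C$. Then $C\cong\mathbb P^1$ and $-(K_X+\Delta)\cdot C\le 2$.*

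0.5 COROLLARY. *Let $X$ be a normal $\mathbb Q$-Gorenstein quasi-projective 3-fold with isolated singularities, for example a terminal 3-fold. Every $K_X$-negative curve contracted by a small contraction of $X$ is smooth and rational.*

*Earlier work.* For isolated LCIQ singularities, the curves in (0.5) were known to be rational by [Kol92]; see [Ke99, 5.5.4]. For klt 3-folds with $p>5$, the relevant vanishing theorem holds by [ABL22] and [BK23], so (0.3) has no analogue in those characteristics.

Several related failures of vanishing are known. These include non-Cohen–Macaulay klt 3-folds [CT19], [B21], [ABL22], nonnormal plt centres [CT19], [B19], non-Cohen–Macaulay terminal singularities [To19], [Y19], and Mori fibre spaces with non-klt base [Ta20]. The point of (0.1) is that the exceptional locus can be prescribed.

Two ingredients come from elsewhere. The use of large linear representations of $\mathbb Z/p$ or $\alpha_p$ to produce mild but pathological quotient singularities is due to Yasuda and Tonini–Yasuda [Y19], [TY20]. Quotients by derivations are studied systematically by Posva [Po23], where a form of (1.1) appears. Our new step is to add terms of high order to a linear action. These do not affect the estimate for discrepancies, but they determine the scheme structure on the image of a fixed subvariety. Theorem (0.4) is a variant of Schwede's $F$-adjunction [S09].

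*Limits of the results.* These theorems are narrower in scope than Keel's criterion, and they do not settle every part of his problem. We leave open (0.3) for $p=5$. We do not treat rays that contract a divisor to a point, and we do not prove a converse to (0.2).

*Plan of the paper.* Section 1 proves (0.1) and (0.2), and Section 2 proves (0.3). Section 3 proves (0.4) and (0.5), and ends with a negative answer to [Ke99, Question 5.3.2].

0.6 *Notation.* The letter $q$ denotes a power of $p$, and $F_q$ is the corresponding absolute Frobenius. For a ring or sheaf of rings $R$, we write $R^q$ for the subring of $q^{\text{th}}$ powers.

A divisorial valuation has the form $v=c\cdot\operatorname{ord}_G$, with $c>0$ and $G$ a prime divisor over $V$. Its log discrepancy $A_V(v)$ is $c$ times the log discrepancy of $G$. We use the same letter for a valuation and its restriction to a subfield, without rescaling.

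If the differentials of $b_1,\dots,b_s$ form a basis of $\Omega_{K/k}$, for a function field $K$, then the monomials in the $b_i$ with exponents less than $q$ form a basis of $K$ over $K^q$. We call the $b_i$ a *$p$-basis*. The same holds for the local ring of a smooth variety at a closed point.

## 1. Proof of the main theorem

We first recall some facts about purely inseparable quotients.

1.0 *Quotients.* Let $V$ be a normal variety with function field $K$, and let $K^q\subset L\subset K$ be a subfield. The sheaf $\mathcal O_V\cap L$ defines a normal variety $V_L$, namely the normalization of a Frobenius twist of $V$ in $L$. The map $\pi:V\to V_L$ is a finite universal homeomorphism. If $V$ is projective, quasi-projective or $\mathbb Q$-factorial, so is $V_L$. The construction is functorial for birational morphisms.

Suppose $L$ is the kernel of a derivation $\partial$ of $K$, and $[K:L]=p$. This is the case if $\partial\ne0$ and $\partial^p=0$. Let $(\partial)$ be the divisor of zeros and poles of $\partial$. We have the canonical bundle formula ([RS76], [PW22, 2.10])

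(1.0.1) $$K_V\sim\pi^*K_{V_L}+(p-1)(\partial).$$

If $\partial$ and a function $g$ are regular at a point, and $\partial g$ is a unit there, then near that point

(1.0.2) $$\mathcal O_V=\bigoplus_{i<p}\mathcal O_{V_L}\,g^i .$$

To see this, expand a regular function in the basis $1,g,\dots,g^{p-1}$ of $K$ over $L$, and apply $(\partial g)^{-1}\partial$ repeatedly. By flat descent, $V_L$ is smooth at such a point if $V$ is.

For a divisorial valuation $v$, put
$$v(\partial)=\min_{g\in K^*}v(\partial g/g).$$

1.1 LEMMA. *In this situation, assume that $V$ is $\mathbb Q$-factorial and $(\partial)=0$. For every divisorial valuation $v$ centred on $V$,*
$$A_{V_L}(v)=A_V(v)-(p-1)\,v(\partial).$$

*Proof.* We may take $v=\operatorname{ord}_G$, for a divisor $G$ on a normal variety $V'$, proper and birational over $V$. Let $\pi':V'\to V'_L$ be the quotient. The divisor
$$K_{V'/V}-\pi'^*K_{V'_L/V_L}-(p-1)(\partial)_{V'}$$
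is exceptional, and is $\mathbb Q$-linearly trivial by (1.0.1). Hence it is zero. Let $a$ be the coefficient of $G$ in $(\partial)_{V'}$, and $e$ the ramification index of $\pi'$ along $G$. Comparing coefficients gives
$$A_V(v)-1=A_{V_L}(v)-e+(p-1)a .$$

Write $\partial=\varpi^a\partial_0$, where $\varpi$ is a uniformizer. There are two cases.

If $\partial_0\varpi$ is a unit, then $e=p$ by (1.0.2), and $v(\partial)=a-1$.

Otherwise $\partial_0$ induces a nonzero derivation of $k(G)$, which kills the function field of $\pi'(G)$. The residue degree is then $p$, so $e=1$, and $v(\partial)=a$.

The formula follows in both cases. □

We now fix $W$, $H$ and $E$ as in (0.1). We will construct $X$ as a purely inseparable quotient of a variety $Y$ in which $W$ is contractible.

1.2 *The variety $Y$.* Let $d=\dim W$. Identify the topological spaces of $W$ and $E$. By [Kol97, 6.6] there is $q\ge p$ with
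$$\mathcal O_W^q\subset\mathcal O_E\subset\mathcal O_W.$$
Let $\tau$ denote a local generator of $H$. The sheaf $\mathcal O_E\cdot\tau^{q\ell}\subset H^{\otimes q\ell}$ is a coherent $\mathcal O_W^q$-module, and is globally generated for $\ell\gg0$. So there are sections $g_1,\dots,g_r\in H^0(W,q\ell H)$ such that, locally,

(1.2.1) $$\mathcal O_E=\mathcal O_W^q\,[\,g_1/\tau^{q\ell},\dots,g_r/\tau^{q\ell}\,].$$

Taking $\ell$ large, we also choose nonzero sections $c_0,\dots,c_d\in H^0(W,(q\ell+1)H)$ with no common zero. Put
$$N=r(d+1),\qquad n=(r+1)d+1,\qquad m=(n+1)q^2.$$
Choose $M\ge N+m(n+1)$, prime to $p$, such that $-(K_W+(1+\frac1M)H)$ is ample.

Let $R=\bigoplus_{a\geq 0} H^0(W,aH)$ and
$$B=R[w_0,\dots,w_M,t].$$
Give $H^0(W,aH)$ degree $(a,0)$, each $w_i$ degree $(0,1)$, and $t$ degree $(1,M)$. Then
$$T=\operatorname{Proj}\bigoplus_a B_{(a,aM)}$$
is the projective cone over $W\times\mathbb P^M$, polarized by $H\boxtimes\mathcal O(M)$.

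Let $\tilde Y\to T$ be the usual resolution. It is a $\mathbb P^1$-bundle over $W\times\mathbb P^M$, with negative section $F$ and a disjoint section $\Lambda=\{t=0\}$. It factors as
$$\tilde Y\xrightarrow{\ \mu\ }Y\longrightarrow T,$$
where $\mu$ contracts $F$ to $W$. The variety $Y$ is a Zariski locally trivial bundle over $W$ with fibre $\mathbb P(1,\dots,1,M)$, so it is $\mathbb Q$-factorial. The map $Y\to T$ is a small contraction with exceptional locus
$$W=\{w_0=\dots=w_M=0\}.$$
Its relative Picard number is $\rho(W)$, because $Y$ retracts onto $W$. Adjunction on $F$ gives

(1.2.2) $$K_{\tilde Y}=\mu^*K_Y+\tfrac1M F,\qquad K_Y|_W\sim_{\mathbb Q}K_W+\left(1+\tfrac1M\right)H .$$

The function field $K$ of $Y$ consists of the homogeneous fractions of $B$ of degree zero. A function regular at a point of $Y$ can be written $a/b^q$, with $a,b\in B$ homogeneous and $b$ nonzero at the point. The valuation $M\cdot\operatorname{ord}_F$ is the order of vanishing along the ideal $\mathfrak w=(w_0,\dots,w_M)$.

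1.3 *An action of $\alpha_q^n$.* We give names to $1+N+m+nm$ of the variables $w_i$:
$$z;\qquad y_{ij}\ \ (0\le i\le d,\ 1\le j\le r);\qquad u_j,\ x_{ij}\ \ (1\le i\le n,\ 1\le j\le m).$$
Let $B_0=R[y_{ij},z,t]$. Let $J\subset B$ be the ideal generated by the variables not in $B_0$, so that $B/J=B_0$. Write $Q_0\subset Q$ for the fraction fields of $B_0\subset B$. Define homogeneous elements
$$s_j=g_jt+\sum_{i=0}^d c_i\,y_{ij}^M\in B_0,\qquad 1\le j\le r.$$

As $p\nmid M$, the differentials of $z,t,s_1,\dots,s_r$ are independent. The degrees of $z$ and $t$ form a basis of $\mathbb Z^2$, so $Q_0$ is generated by $z$, $t$ and fractions of degree zero. Its transcendence degree is $d+N+3=n+r+2$. Hence $Q_0$ has a $p$-basis
$$z,\ t,\ s_1,\dots,s_r,\ f_1,\dots,f_n$$
with the $f_i$ of degree zero. Adding the generators of $J$ gives a $p$-basis of $Q$.

Let $0\neq h\in B_0$ and $P_1,\dots,P_m\in B$ be elements of a common degree $(e,eM)$, to be chosen shortly. Define a $Q^q$-algebra homomorphism
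$$\sigma:Q\to Q[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^q,\dots,\epsilon_n^q)$$
by

(1.3.1) $$\sigma(f_i)=f_i+h^q\epsilon_i,\qquad \sigma(x_{ij})=x_{ij}+u_jP_j^q\,\epsilon_i ,$$

with all other elements of the $p$-basis fixed. This is well defined, since each element of the $p$-basis has the same $q^{\text{th}}$ power as its image. The coefficients $h^q$ and $u_jP_j^q$ are fixed by $\sigma$, so $\sigma$ is an action of $\alpha_q^n$.

Write $\sigma(b)=\sum_\alpha D_\alpha(b)\epsilon^\alpha$. The $D_\alpha$ are commuting $Q^q$-linear operators, with
$$D_\alpha D_\beta=\binom{\alpha+\beta}{\alpha}D_{\alpha+\beta}.$$
Since the $p$-basis and (1.3.1) are homogeneous, $D_\alpha$ raises the degree of a homogeneous fraction by $q|\alpha|(e,eM)$.

We now choose $h$. On $Q_0$ we have $D_\alpha=h^{q|\alpha|}D^0_\alpha$, where $D^0_\alpha$ is independent of $h$ and preserves degrees. By clearing denominators, choose a homogeneous $h$ such that
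$$hD^0_\alpha(b)\in zB_0$$
for every $\alpha\ne0$ and every $b$ in a finite set of homogeneous generators of $B_0$. After multiplying by a power of $z$ and an element of $R$, we may assume $h$ has degree $(e,eM)$, with $e$ as large as we like. Take $e$ so large that $B_{(e,eM)}$ embeds $T$ and $K_Y+e\Lambda$ is big. Checking on generators, we find:

(1.3.2) *The operators $D_\alpha$ preserve $B$, $B_0$, $J$ and every power of $\mathfrak w$.*

Finally, choose the $P_j$ general. They do not vanish at the vertex of $T$. By Bertini's theorem, the divisors $\{u_j=0\}$ and $\{P_j=0\}$, $1\le j\le m$, have simple normal crossings on $\tilde Y$. Here $\{u_j=0\}$ means the inverse image of a hyperplane of $\mathbb P^M$.

Let $L=\{g\in K:\sigma(g)=g\}$, a subfield containing $K^q$. We define
$$\tilde X=\tilde Y_L,\qquad X=Y_L,\qquad Z=T_L,$$
and let $\pi:Y\to X$ be the quotient. By (1.0), $X$ is projective and $\mathbb Q$-factorial. The map $f:X\to Z$ is a small contraction of relative Picard number $\rho(W)$, which contracts exactly $\pi(W)$, to a point.

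1.4 PROPOSITION. $\pi(W)\cong E$.

*Proof.* We must show that the image of $\mathcal O_X\to\mathcal O_W$ is $\mathcal O_E$.

The image contains $\mathcal O_W^q$. The function $s_j/(t\tau^{q\ell})$ has degree zero, is fixed by $\sigma$, and restricts to $g_j/\tau^{q\ell}$. By (1.2.1), the image contains $\mathcal O_E$.

Conversely, let $\phi\in\mathcal O_X$ be regular at a closed point $o\in W$. Write $\phi=a/b^q$, with $a,b\in B$ and $b$ nonzero at $o$. Then $a$ is fixed by $\sigma$. By (1.3.2), so is its image $a_0$ in $B/J=B_0$. On $Q_0$ the action translates the $f_i$ independently. Hence no $f_i$ occurs in the expansion of $a_0$ in the $p$-basis:
$$a_0=\sum_\beta a_\beta^q\,\mathbf m_\beta ,\qquad a_\beta\in Q_0,$$
where the $\mathbf m_\beta$ are the monomials in $z,t,s_1,\dots,s_r$ with exponents less than $q$.

The group $\mu_M^N$ acts on $B_0$ by scaling the $y_{ij}$. It has order prime to $p$, and it fixes every $\mathbf m_\beta$. Its ring of invariants is the polynomial ring
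$$B_1=R[y_{ij}^M,z,t].$$
Let $a_1\in B_1$ be the average of $a_0$. It has the same restriction to $\{y_{ij}=0\}$ as $a_0$, and it is a linear combination of the $\mathbf m_\beta$ over $\operatorname{Frac}(B_1)^q$.

Setting $\tau=t=1$ and $y_{ij}^M=z=0$ defines a map $\iota$ from a neighbourhood of $o$ in $W$ to the smooth locus of $\operatorname{Spec}B_1$. Let $\mathcal O$ be the local ring at $\iota(o)$. Since the $c_i$ have no common zero, the differentials of $z,t,s_1,\dots,s_r$ are independent at $\iota(o)$. These functions are therefore part of a $p$-basis of $\mathcal O$. By uniqueness of the expansion of $a_1$ in that basis,
$$a_1\in\mathcal O^q[z,t,s_1,\dots,s_r].$$
Thus
$$\iota^*a_1\in\mathcal O_W^q[g_1/\tau^{q\ell},\dots,g_r/\tau^{q\ell}]=\mathcal O_E.$$
The restriction $\phi|_W$ is $\iota^*a_1$ divided by the $q^{\text{th}}$ power of a unit, so it lies in $\mathcal O_E$. □

1.5 PROPOSITION. *$X$ is terminal, and $\pi^*K_X\sim_{\mathbb Q}K_Y+n(q-1)qe\,\Lambda$.*

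*Proof.* We first factor $\pi$ into quotients of degree $p$.

For $1\le i\le n$ and $p^a<q$, let $D_{i,a}$ be the coefficient of $\epsilon_i^{p^a}$ in $\sigma$. Every $D_\alpha$ is a scalar multiple of a product of these operators, so $L$ is their common kernel on $K$. List them in lexicographic order. Let $L_s$ be the common kernel on $K$ of the first $s$ of them, and let $D_{i,a}$ be the next one.

The coefficients of $\epsilon_i^b$, for $0<b<p^a$, vanish on $L_s$. So $D_{i,a}$ satisfies the Leibniz rule there. For nonzero $P\in B_{(e,eM)}$, it follows that
$$\partial_P=P^{-qp^a}D_{i,a}$$
is a derivation of $L_s$, with $\partial_P^p=0$ and kernel $L_{s+1}$.

By (1.3.2), $\partial_P$ is regular on the open set $\{P\ne0\}$ of $Y_{L_s}$. If $P$ does not vanish at the vertex, (1.3.2) also gives

(1.5.1) $$\operatorname{ord}_F(\partial_Pg)\ge\operatorname{ord}_F(g)\quad\text{for all }g\in L_s .$$

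By normality, $\partial_P$ is therefore regular on the open set $\{P\ne0\}$ of $\tilde Y_{L_s}$ as well.

The functions $\xi_j=(x_{ij}/u_j)^{p^a}$ lie in $L_s$, and

(1.5.2) $$\partial_P\,\xi_j=(P_j/P)^{qp^a}.$$

Let $U\subset\tilde Y$ be the union of the open sets $\{u_jP_j\ne0\}$. Its complement has codimension at least $m\geq 2$. So (1.5.2) shows that $(\partial_P)=0$ on $\{P\neq0\}$, on both $\tilde Y_{L_s}$ and $Y_{L_s}$. By (1.0.2) and induction on $s$, it also shows that $\tilde X$ is smooth on the image of $U$.

Take $P=t^e$. On $\{P'\ne0\}$ we have $\partial_P=(P'/t^e)^{qp^a}\partial_{P'}$. So the pullback of $(\partial_P)$ to $Y$ is $-eqp^a\Lambda$. We have
$$\sum_{i,a}(p-1)p^a=n(q-1).$$
Summing (1.0.1) over the tower gives the formula for $\pi^*K_X$.

Next we show that $\tilde X$ is terminal. Let $G'$ be an exceptional divisor over $\tilde X$. Let $G$ be the corresponding divisor over $\tilde Y$, and put $v=\operatorname{ord}_G$. If the centre of $v$ meets $U$, then $G'$ has positive discrepancy by smoothness. Otherwise
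$$\gamma:=\min_j\big(v(u_j)+q\,v(P_j)\big)\ge1,$$
where $u_j$ and $P_j$ are regarded as sections of line bundles on $\tilde Y$. The normal crossings condition gives
$$A_{\tilde Y}(v)\ge\sum_j\big(v(u_j)+v(P_j)\big)\ge m\gamma/q .$$

Choose $P$ nonzero at the generic point of the centre of $v$. By (1.5.2), for every $j$,
$$v(\partial_P)\le v(\partial_P\xi_j/\xi_j)=p^a\big(q\,v(P_j)+v(u_j)-v(x_{ij})\big).$$
Hence $v(\partial_P)\le p^a\gamma$. Applying (1.1) at each step of the tower, we obtain
$$A_{\tilde X}(v)\ge\gamma\left(\frac mq-n(q-1)\right)=\gamma(q+n)>q .$$
Since $K^q\subset L$, the restriction of $v$ to $L$ is $c\cdot\operatorname{ord}_{G'}$ with $c\le q$. So $G'$ has log discrepancy greater than one, and $\tilde X$ is terminal.

The only exceptional divisor of $\tilde X\to X$ is the image $F'$ of $F$. By (1.5.1) and (1.5.2), at every step of the tower $F$ falls under the second case in the proof of (1.1), with $\operatorname{ord}_F(\partial_P)=0$. Thus $\operatorname{ord}_F$ restricts to $\operatorname{ord}_{F'}$, and its log discrepancy does not change along the tower of quotients of $Y$. By (1.2.2), $F'$ has discrepancy $1/M>0$ over $X$. As $\tilde X$ is terminal, so is $X$. □

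*Proof of* (0.1). Use the contraction defined in (1.3). Statement (3) is (1.4). By (1.5), $X$ is terminal, and $K_X$ is big by the choice of $e$. As $\Lambda$ is disjoint from $W$, (1.5) and (1.2.2) show that $-K_X$ is ample on $E$. Hence $-K_X$ is $f$-ample. □

*Proof of* (0.2). The normalization $\mathbb P^1\to C$ is a universal homeomorphism. Apply (0.1) with $H=\mathcal O(1)$. The fibres of $f$ have dimension at most one, so $R^1f_*\mathcal O_X\to H^1(C,\mathcal O_C)$ is surjective.

For the last claim, let $g$ be a binary form of degree $p\ell$ that is not a $p^{\text{th}}$ power. Define $C$ by (1.2.1), with $q=p$ and $r=1$. As a module over $\mathcal O_{\mathbb P^1}^p$, its structure sheaf is $\bigoplus_{i<p}\mathcal O(-i\ell)$. Therefore
$$p_a(C)=(p-1)(p\ell-2)/2,$$
which is unbounded as $\ell$ grows. In (1.2) we have $N=2$, $n=3$ and $m=4p^2$, independently of $\ell$. So we can take $M$ to be $16p^2+2$ or $16p^2+3$, and then $\dim X=M+2$. □

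## 2. Counterexamples on smooth 3-folds

*Notation for this section.* Let $\{p,r\}=\{2,3\}$, where $p$ is the characteristic. Let $Y$ be the total space of $\mathcal O(-1)\oplus\mathcal O(-5)$ over $\mathbb P^1$. It is covered by two charts, with coordinates $(t,x,z)$ and
$$(t',x',z')=(1/t,\ tx,\ t^5z).$$
Let $\Sigma$ be the zero section, $S$ the divisor $\{z=0\}$, and $F$ the fibre $\{t'=0\}$. Then
$$K_Y\cdot\Sigma=4,\qquad S\cdot\Sigma=-5,\qquad F\cdot\Sigma=1 .$$

Consider the derivation
$$\partial=\frac{\partial}{\partial t}+rt^{r-1}\frac{\partial}{\partial x}+x^p\frac{\partial}{\partial z}.$$
In the coordinates $(t,\ x-t^r,\ z-tx^p)$ it is the first partial derivative, so $\partial^p=0$. Let $\pi:Y\to X$ be the quotient, and put $C=\pi(\Sigma)$ and $D=\pi(S)$.

The zero section $\Sigma$ has a small contraction to a point. By (1.0), there is a small contraction of $X$ with exceptional locus $C$.

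2.1 LEMMA. *$X$ is smooth and $C$ is a cuspidal cubic. Moreover*
$$K_X\cdot C=4+(p-1)r,\qquad \pi^*D=pS .$$

*Proof.* On the first chart $\partial t=1$. On the second, $\partial'=t'^r\partial$ is regular, with

(2.1.1) $$\partial't'=-t'^{\,r+2},\qquad \partial'x'=r+t'^{\,r+1}x',\qquad \partial'z'=x'^{\,p}+5t'^{\,r+1}z' .$$

In particular $\partial'x'$ is a unit along $F$. So $X$ is smooth by (1.0.2), and $(\partial)=-rF$.

The image of the first chart is
$$\operatorname{Spec}k[t^p,\ x-t^r,\ z-tx^p].$$
On it, $C$ is $\operatorname{Spec}k[t^2,t^3]$. At the remaining point of $\Sigma$, (1.0.2) with $g=x'$ shows that $\mathcal O_X\to\mathcal O_\Sigma$ is surjective. Hence $C$ is a cuspidal cubic, and $\Sigma\to C$ is its normalization. The value of $K_X\cdot C$ follows from (1.0.1).

Finally, $\partial z$ is a unit at the generic point of $S$, so $\pi^*D=pS$. □

2.2 LEMMA. *Let $\Delta=\frac{13}{8p}D$. The pair $(X,\Delta)$ is klt.*

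*Proof.* Let $v$ be a divisorial valuation centred on $Y$.

Suppose first that its centre meets the first chart. Put
$$\tau=v(t),\qquad \xi=v(x),\qquad \zeta=v(z),\qquad \omega=-v(\partial).$$
For every function $g$ we have $v(g)\le v(\partial g)+\omega$. Apply this to $t$, $x$ and $z$, and use that the coordinate planes have normal crossings. We get

(2.2.1) $$\omega\ge0,\qquad \xi\le(r-1)\tau+\omega,\qquad \zeta\le p\xi+\omega,\qquad A_Y(v)\ge\tau+\xi+\zeta .$$

If instead the centre lies in $F$, put $\tau=0$, $\xi=v(x')$, $\zeta=v(z')$ and $\omega=-v(\partial')$. Then (2.2.1) still holds. Indeed $\partial'x'$ is a unit along $F$, so $0\le\xi\le\omega$. The last equation of (2.1.1) gives
$$p\xi\ge\min\big(v(\partial'z'),\zeta\big)\ge\zeta-\omega.$$

In both cases, (1.1) and (2.2.1) give
$$A_{X,\Delta}(v)=A_Y(v)+(p-1)\omega-\tfrac{13}{8}\zeta\ \ge\ \tau+\left(p-\tfrac{13}8\right)\omega-\left(\tfrac{5p}8-1\right)\xi .$$
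Substitute the bound for $\xi$. The right-hand side is at least $\tau/2+\omega/8$ if $p=2$, and at least $\tau/8+\omega/2$ if $p=3$. This is positive unless $\tau=\omega=0$. In that case $\xi=\zeta=0$, and $A_{X,\Delta}(v)=A_Y(v)>0$. □

*Proof of* (0.3). By (2.1), $K_X\cdot C$ is $7$ or $8$, while $\Delta\cdot C=-65/8$. So $(K_X+\Delta)\cdot C<0$. The rest is (2.1) and (2.2). □

2.3 *Remark.* Replace $Y$ by its natural compactification as a $\mathbb P^2$-bundle. The quotient is a projective $\mathbb Q$-factorial 3-fold of Picard number two, containing $X$, in which $C$ is the only curve of its extremal ray. Add to $\Delta$ a general sufficiently ample divisor pulled back from the contraction. This changes nothing near $C$, and makes $K+\Delta$ big. So the ray is one of those in Keel's cone theorem [Ke99, 0.6].

## 3. Smoothness of flipping curves under $F$-purity

We recall the definition. For each $q$, duality for Frobenius gives a trace map
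$$F_{q*}\,\mathcal O_X\big(\lfloor(1-q)(K_X+\Delta)\rfloor\big)\to\mathcal O_X .$$
The pair is *sharply $F$-pure* at a point if this map is surjective there for infinitely many $q$.

3.1 LEMMA. *Let $C$ be a complete integral curve. Let $\tilde C$ be its normalization, of genus $g$, and let $\Gamma$ be the conductor divisor on $\tilde C$. If $\mathcal M$ is a line bundle on $C$ and $\psi:F_{q*}\mathcal M\to\mathcal O_C$ is a nonzero map, then*
$$\deg\mathcal M\le(q-1)(2-2g-\deg\Gamma).$$

*Proof.* Let $\mathfrak c=\mathcal O_{\tilde C}(-\Gamma)$. It is the largest $\mathcal O_{\tilde C}$-submodule of $\mathcal O_C$. The subsheaf $\mathfrak c\mathcal M\subset\mathcal M$ is an $\mathcal O_{\tilde C}$-module, so its image under $\psi$ is one too, and lies in $\mathfrak c$.

Thus $\psi$ induces a nonzero map $F_{q*}(\mathcal M(-\Gamma))\to\mathcal O(-\Gamma)$ on $\tilde C$. By duality, this is a nonzero section of
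$$\mathcal M^{-1}\big((1-q)(K_{\tilde C}+\Gamma)\big).$$
That line bundle therefore has nonnegative degree. □

*Proof of* (0.4). We may assume $Z$ is affine. Let $\mathfrak m$ be the ideal of the point $f(C)$, let $I$ be the ideal sheaf of $C$, and let $\eta$ be the generic point of $C$. We have $\mathfrak m\mathcal O_X\subset I$. Since $C$ is a component of a fibre, there is an $N$ with $I^N\subset\mathfrak m\mathcal O_X$ at $\eta$.

Choose $a>0$ such that $\mathcal L=\mathcal O_X(-a(K_X+\Delta))$ is a line bundle. For $0\le b<a$, put
$$\mathcal G_b=\mathcal O_X(\lfloor-b(K_X+\Delta)\rfloor).$$
Fix a line bundle $\mathcal A$ such that $I\otimes\mathcal A$ and all the $\mathcal G_b\otimes\mathcal A$ are globally generated.

Let $q$ be such that the trace is surjective at $\eta$, and write $q-1=an+b$ with $0\le b<a$. The source of the trace is $F_{q*}(\mathcal L^n\otimes\mathcal G_b)$. A suitable section of $\mathcal G_b\otimes\mathcal A$ gives a nonzero map
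$$\psi:F_{q*}\mathcal N\to\mathcal O_C,\qquad\mathcal N=\mathcal L^n\otimes\mathcal A^{-1}.$$

We will modify $\psi$ until it kills multiples of $I$. It kills $I^{[q]}\mathcal N$, where $I^{[q]}$ is generated by the $q^{\text{th}}$ powers of sections of $I$. So it kills $\mathfrak m^s\mathcal N$ for large $s$. Precompose $\psi$ with multiplication by elements of $\mathfrak m$ for as long as the result stays nonzero. This does not change $\mathcal N$, and we arrive at a nonzero $\psi$ that kills $\mathfrak m\mathcal N$.

As $\mathcal O_C$ is torsion free, vanishing can be tested at $\eta$. Hence $\psi$ kills $I^N\mathcal N$. Now precompose in the same way with sections of $I\otimes\mathcal A$. After $j<N$ steps we obtain a nonzero map that factors through the restriction to $C$:
$$F_{q*}\big((\mathcal L^n\otimes\mathcal A^{-1-j})|_C\big)\to\mathcal O_C .$$

Apply (3.1), divide by $q-1$, and let $q\to\infty$. Since $N$ and $\mathcal A$ do not depend on $q$,
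$$0<-(K_X+\Delta)\cdot C\le2-2g-\deg\Gamma .$$
A singular point of $C$ contributes at least two to $\deg\Gamma$. So $g=0$ and $C$ is smooth. □

*Proof of* (0.5). A contracted curve is a component of a fibre. The local ring of $X$ at its generic point is regular, hence $F$-pure. Apply (0.4) with $\Delta=0$. □

3.2 *Remark.* The argument measures the singularities of $C$ by the conductor, as does the adjunction formula [Ke99, 5.3]. Keel asks in [Ke99, 5.3.2] whether adjunction also holds on a reduced divisor $T\subset X$ itself, with the Todd class of $T$ replacing its canonical class. For a curve on a projective surface, this would give
$$(K_X+T)\cdot T+2\chi(\mathcal O_T)\ge0 .$$
The answer is negative in every characteristic. Let $X=\mathbb P(1,1,4)$ be the cone over the rational normal quartic, and let $T$ be the union of three rulings. These are concurrent lines with independent directions, so $\chi(\mathcal O_T)=1$. On the other hand,
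$$(K_X+T)\cdot T=(-6+3)\cdot 3/4=-9/4.$$
The example also applies with the coefficient $\frac12$ printed in [Ke99, 5.3.2] in place of $2$.
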